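# Sharp Identification of Structural Functions in Triangular Models without Rank Invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Control function methods identify the effects of a continuous endogenous treatment by assuming that the instruments leave each unit's treatment rank unchanged. A claim that monotonicity in the instrument can replace this assumption was withdrawn in 2017, which left open what is identified without it. We determine the identified set, up to closure, for smooth data distributions that fit the control function model, with any number of continuous instruments. Each unit's first-stage response may lie anywhere between $a$ and $b$ times the average response of observationally identical units. The sharp bounds on the average, distribution and quantile structural functions are explicit transformations of the usual control regression. Under monotonicity alone these functions are completely unidentified, even when the instruments have large support. The bounds remain sharp if the structural equations are infinitely differentiable and ranks are invariant up to an arbitrarily small error.

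## 1. Introduction

Instruments rarely move all units by the same amount. With a binary treatment this causes little difficulty. If the instrument moves everyone in the same direction, it identifies local average effects (Imbens and Angrist, 1994), and with large support it identifies the distribution of each potential outcome (Heckman and Vytlacil, 2005). With a continuous treatment, the corresponding result of Imbens and Newey (2009) requires a first stage that is monotone in a scalar disturbance. Two units with the same treatment at one instrument value must then have the same treatment at every value. This rank invariance condition excludes even a linear first stage whose intercept and slope have a joint density.

Kasy (2014) argued that monotonicity in the instrument suffices for identification, with no restriction on the dimension of the unobservables. Hoderlein, Holzmann, Kasy and Meister (2017) gave a counterexample and withdrew the result. To our knowledge, the identified set in that model has not been determined. Nor has it been determined how much of the control function conclusion survives a moderate failure of rank invariance.

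We answer both questions in one framework. We bound the ratio of each unit's first-stage slope to the average slope among units with the same treatment and instruments. A ratio equal to one is rank invariance, and an arbitrary positive ratio is monotonicity. The mechanism is simple. As the instrument moves, responsive units pass quickly through each treatment level, so they are underrepresented among the units observed at that level. The distribution of potential outcomes is therefore a reweighting of the control regression. Our main result is that, up to closure, every reweighting allowed by the bounds arises from a structure that reproduces the data exactly.

The limits of control functions under multidimensional heterogeneity were studied by Imbens (2007) and Kasy (2011). Angrist, Graddy and Imbens (2000) identify weighted average derivatives under monotonicity. Hoderlein, Holzmann and Meister (2017) and Masten (2018) give identification and non-identification results for linear random coefficient systems. Gunsilius (2019) and Kilbertus, Kusner and Silva (2020) compute bounds in continuous instrumental variable models by optimizing numerically over distributions of response functions. The algebraic form of our bounds is known from sensitivity analysis for unconfoundedness; see Tan (2006), Masten and Poirier (2018), Dorn and Guo (2023), and Frauen, Melnychuk and Feuerriegel (2023). In that literature the weights can be assigned directly. Here they are slopes of individual treatment paths, and they must be consistent with independence and exclusion at all instrument values at once.

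We contribute three results. First, we give an exact expression for the error of the control function formula. Its proof is a level-crossing calculation in the manner of Rice (1945), combined with the identity of Hoderlein and Mammen (2007) for quantile derivatives. Second, we characterize the identified set for the entire distribution structural function. The construction uses small and rapid oscillations, an idea from convex integration (Gromov, 1986), with a correction that makes observational equivalence exact. Third, we show that monotonicity alone identifies nothing about the structural functions.

Section 2 sets out the model, Section 3 states the results, and Section 4 applies them to a normal system. All proofs are in the Appendix.

## 2. Modelling Framework

Let $Y$ be an outcome with values in an open interval $\mathcal Y$, $X$ a real treatment, and $Z\in\mathbb R^d$ a vector of instruments. The model is
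$$Y=g(X,U),\qquad X=h(Z,U),\qquad U\text{ independent of }Z,$$
where $U$ has arbitrary dimension. A *structure* consists of a law for $U$ and jointly measurable functions $g$ and $h$. We require $g(\cdot,u)$ to be continuous with values in the closure $\overline{\mathcal Y}$, and $h(\cdot,u)$ to be continuously differentiable.

Let $G_x$ denote the law of $g(x,U)$. The distribution structural function (DSF) $G(y,x)$, the quantile structural function (QSF) $Q(\tau,x)$ and the average structural function (ASF) $\mu(x)$ are its distribution function, $\tau$-quantile and mean. The map $x\mapsto G_x$ is weakly continuous.

### 2.1. Control Function Baseline

Write $F(x\mid z)=\Pr(X\le x\mid Z=z)$ and $\partial_j=\partial/\partial z_j$. The control variable is $V=F(X\mid Z)$. Its range at treatment level $x$ is
$$\mathcal V_x=(v_-(x),v_+(x)),\qquad v_-(x)=\inf_zF(x\mid z),\quad v_+(x)=\sup_zF(x\mid z),$$
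and $|\mathcal V_x|$ denotes the length of this interval. *Large support* means that $\mathcal V_x=(0,1)$ for all $x$. Throughout, smooth means infinitely differentiable.

**Assumption 1** [Observed Distribution].

(a) *$Z$ takes values in an open rectangle $\mathcal Z$, possibly unbounded, on which it has a positive density. The function $F$ is smooth on $\mathbb R\times\mathcal Z$, with $f:=\partial_xF>0$ and $\partial_jF<0$ for all $j$. The functions $v_-$ and $v_+$ are continuous.*

(b) *Given $X=x$ and $Z=z$, the outcome has distribution function $P(y\mid x,F(x\mid z))$. Here $P$ is smooth on $\mathcal Y\times\mathbb R\times(0,1)$, and each $P(\cdot\mid x,v)$ is a distribution function on $\mathcal Y$ with density $p(\cdot\mid x,v)>0$.*

(c) *For each compact $C\subset\mathbb R\times(0,1)$, the functions $f$, $1/f$, $\partial_xf$ and $\partial_jf/\partial_jF$ are bounded on $\{(x,z):(x,F(x\mid z))\in C\}$.*

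With one instrument and large support, (c) is automatic and (b) imposes only smoothness and positivity. With several instruments, (b) also says that the outcome distribution depends on $Z$ only through $V$, given $X$. This is the observable restriction of the control function model, so we study data that do not refute that model. Condition (c) holds, for example, in every location model $F(x\mid z)=F_0(x-\gamma'z)$ that satisfies (a).

We also write $P(B\mid x,v)$ for the probability of a Borel set $B$. Under rank invariance and large support, Imbens and Newey (2009) show that $G_x$ equals
$$G^0_x(B):=\int_0^1P(B\mid x,v)\,dv.\tag{2.1}$$
Let $\mu^0(x)$ be the mean of $G_x^0$ when it exists.

### 2.2. First-Stage Heterogeneity

The conditional quantile of $X$ that passes through $(x,z)$ has slope $s_j(x,z)=-\partial_jF(x\mid z)/f(x\mid z)$ in $z_j$. Under regularity conditions this is also the mean of $\partial_jh$ among units with $X=x$ and $Z=z$ (Hoderlein and Mammen, 2007). Define the relative response
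$$R_j(z,U)=\frac{\partial_jh(z,U)}{s_j(h(z,U),z)},$$
and fix constants $0\le a\le1\le b\le\infty$.

**Assumption 2** [Relative Responses]. *Almost surely, $R_j(z,U)>0$ and $a\le R_j(z,U)\le b$ for all $z$ and $j$.*

A structure is *admissible* if it satisfies Assumption 2 and generates the observed law of $(Y,X,Z)$.

The case $a=b=1$ says that $F(h(z,U)\mid z)$ is constant in $z$, which is rank invariance. The case $a=0$, $b=\infty$ says only that $h$ has positive slope in each instrument. This is a differentiable version of the monotonicity condition in Kasy (2014). Between these cases, suppose that individual slopes with respect to each instrument differ by at most a factor $\Lambda$. Quantile slopes then lie in the same range as individual slopes, so Assumption 2 holds with $a=1/\Lambda$ and $b=\Lambda$.

## 3. Identification

### 3.1. The Identified Set

The first result shows how (2.1) must be corrected.

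**Lemma 1** [Reweighting]. *Under Assumption 1, for every admissible structure there is a measurable function $r$ with values in $[a,b]$ such that, for almost every $x$,*
$$G_x(B)=\int_{\mathcal V_x}\int_Br(y,x,v)\,p(y\mid x,v)\,dy\,dv+\nu_x(B)\quad\text{for all Borel }B.$$
*Here $\int r(y,x,v)p(y\mid x,v)\,dy=1$ for almost every $v\in\mathcal V_x$, and $\nu_x$ is a nonnegative measure of mass $1-|\mathcal V_x|$. If $d=1$, then $r(Y,X,V)=E[R_1(Z,U)\mid Y,X,V]$.*

With one instrument and large support, it follows that for almost every $x$,
$$G_x(B)-G_x^0(B)=\int_0^1\operatorname{Cov}\big(R_1,1\{Y\in B\}\mid X=x,V=v\big)\,dv.$$
The control function formula is thus correct exactly when these integrated covariances vanish.

For $t\in[0,1]$, let
$$\Psi(t)=\min\{bt,\;1-a(1-t)\},$$
where the term $bt$ is omitted if $b=\infty$. Let $\mathcal G_x$ be the set of probability measures $\lambda$ on $\overline{\mathcal Y}$ such that
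$$\lambda(B)\le c_x(B):=\int_{\mathcal V_x}\Psi\big(P(B\mid x,v)\big)\,dv+1-|\mathcal V_x|\quad\text{for all Borel }B.\tag{3.1}$$

**Theorem 1** [Validity]. *Under Assumption 1, every admissible structure has $G_x\in\mathcal G_x$ for every $x$.*

The converse is our main result. Let $d_{BL}$ be the bounded Lipschitz distance, which metrizes weak convergence.

**Theorem 2** [Sharpness]. *Suppose that Assumption 1 holds and $a<1<b$. Let $x\mapsto G_x^*$ be weakly continuous, with $G_x^*\in\mathcal G_x$ for all $x$. For every compact interval $I_0$ and every $\epsilon>0$, there is an admissible structure such that:*

(i) $\sup_{x\in I_0}d_{BL}(G_x,G^*_x)<\epsilon$;

(ii) *$U$ has dimension three, $g$ is smooth in $x$, and $h$ is smooth in $z$;*

(iii) *for a uniformly distributed component $\eta$ of $U$, $\ \sup_z|F(h(z,U)\mid z)-\eta|<\epsilon$.*

Each $\mathcal G_x$ is weakly closed. The closure of the identified set under locally uniform weak convergence therefore consists exactly of the continuous selections from $x\mapsto\mathcal G_x$. Only the target $G^*$ is approximated in Theorem 2; the observed distribution is matched exactly.

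Part (iii) shows that approximate rank invariance does not narrow the bounds. They depend on how fast ranks can change, and not on how far. Also, the instruments enter (3.1) only through $\mathcal V_x$. Once large support holds, further instruments that satisfy Assumption 1 add nothing.

### 3.2. Bounds on Structural Functions

Let $\psi(t)=1-\Psi(1-t)$, and define
$$G_L(y,x)=\int_{\mathcal V_x}\psi\big(P(y\mid x,v)\big)\,dv,\qquad G_U(y,x)=\int_{\mathcal V_x}\Psi\big(P(y\mid x,v)\big)\,dv+1-|\mathcal V_x|.$$
Let $q(\cdot\mid x,v)$ be the quantile function of $P(\cdot\mid x,v)$. We call bounds *sharp* if they are the infimum and supremum over admissible structures.

**Theorem 3** [DSF, QSF and ASF]. *Suppose that Assumption 1 holds and $a<1<b$.*

(i) *For all $y\in\mathcal Y$ and all $x$, the sharp bounds on $G(y,x)$ are $G_L(y,x)<G_U(y,x)$.*

*Suppose in addition that large support holds and $b<\infty$, and put $\pi=(1-a)/(b-a)$.*

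(ii) *For $\tau\in(0,1)$, the sharp bounds on $Q(\tau,x)$ are the $\tau$-quantiles of $G_U(\cdot,x)$ and $G_L(\cdot,x)$.*

(iii) *If each $G_x^0$ has a finite mean, the sharp bounds on $\mu(x)$ are*
$$\mu_L(x)=a\mu^0(x)+(b-a)\int_0^1\!\!\int_0^{\pi}q(u\mid x,v)\,du\,dv,$$
$$\mu_U(x)=a\mu^0(x)+(b-a)\int_0^1\!\!\int_{1-\pi}^{1}q(u\mid x,v)\,du\,dv.$$
*For $x'\ne x$, the sharp bounds on $\mu(x')-\mu(x)$ are $\mu_L(x')-\mu_U(x)$ and $\mu_U(x')-\mu_L(x)$.*

If $a=1$ or $b=1$, then $\Psi(t)=t$, and $G_L$ and $G_U$ reduce to the bounds of Imbens and Newey (2009). Under large support, the DSF is therefore point identified if and only if $a=1$ or $b=1$.

### 3.3. Monotonicity Alone

**Theorem 4** [Non-identification]. *Suppose that Assumption 1 holds, with or without large support, and let $a=0$ and $b=\infty$.*

(i) *The conclusion of Theorem 2 holds for every weakly continuous family $x\mapsto G_x^*$ of laws on $\overline{\mathcal Y}$.*

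(ii) *Let $\mathcal Y=\mathbb R$ and let each $G_x^0$ have a finite mean. For every smooth, compactly supported function $\Delta$ and every $\epsilon>0$, there is an admissible structure with $\mu=\mu^0+\Delta$ that has properties (ii) and (iii) of Theorem 2.*

No alternative formula can therefore restore identification under monotonicity alone.

**Remark 1.** The outcome functions constructed for Theorem 2 oscillate rapidly in $x$, and shape restrictions on $g$ may give narrower bounds. The bounds may also be narrower when there are several instruments and the outcome distribution depends on $Z$ other than through $V$. We make no sharpness claim in either case.

## 4. Application: A Normal System of Equations

Suppose that the data have the law of
$$X=\gamma'Z+\xi_1,\qquad Y=\beta X+\rho\xi_1+\omega\xi_2,$$
where $\xi\sim N(0,I_2)$ is independent of $Z$, $\mathcal Z=\mathbb R^d$, and $\omega$ and all $\gamma_j$ are positive. Assumption 1 and large support hold, and $\mu^0(x)=\beta x$. With $a=1/\Lambda$ and $b=\Lambda$, Theorem 3 gives the sharp ASF bounds
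$$\beta x\pm\omega\,(\Lambda-\Lambda^{-1})\,\phi\big(\Phi^{-1}(1/(1+\Lambda))\big),$$
where $\phi$ and $\Phi$ are the standard normal density and distribution function. The half-width is about $0.08\omega$, $0.32\omega$ and $0.55\omega$ for $\Lambda=1.1$, $1.5$ and $2$. It does not depend on the strength of the instruments.

Identification also fails without rapid oscillation. Take $d=\gamma=\omega=1$, $\rho=0$ and $0<\epsilon<1$. Let $\xi(z)$ be the rotation of $\xi$ through the angle $-\epsilon e^{-|\xi|^2/2}\cos z$. The angle depends on $\xi$ only through $|\xi|$, so $\xi(z)\sim N(0,I_2)$ for every $z$. Set
$$h(z,\xi)=z+\xi_1(z),\qquad g(h(z,\xi),\xi)=\beta h(z,\xi)+\xi_2(z).$$
Then $\partial_zh=1-\epsilon e^{-|\xi|^2/2}\xi_2(z)\sin z$ lies in $(1-\epsilon,1+\epsilon)$. Hence $g$ is well defined, and $|\partial_xg-\beta|<\epsilon/(1-\epsilon)$. This structure reproduces the data. Changing variables from $x$ to $z$, as in (A.1) below, gives
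$$\mu(x)=\beta x-\epsilon E\big[\xi_2^2e^{-|\xi|^2/2}\sin(x-\xi_1)\big]=\beta x-\tfrac14\epsilon e^{-1/4}\sin x.$$
Average treatment effects are thus unidentified even if all individual slopes, in both equations, are arbitrarily close to constants.

## Appendix A. Validity

### A.1. Proof of Lemma 1

By independence, $(h(z,U),g(h(z,U),U))$ has density $f(x\mid z)p(y\mid x,F(x\mid z))$ for almost every $z$. Both laws are weakly continuous in $z$, so this holds for every $z$.

Choose a smooth path $z(t)$, $t\in\mathbb R$, whose coordinates have positive derivatives and range over the respective sides of $\mathcal Z$. Put $X_t=h(z(t),U)$, $Y_t=g(X_t,U)$ and $v(x,t)=F(x\mid z(t))$. Then $\partial_tv<0$, and $v(x,\cdot)$ maps $\mathbb R$ onto $\mathcal V_x$. Define $R_t$ by
$$\dot X_t=R_t\sum_j\dot z_j(t)\,s_j(X_t,z(t))=R_t\,\frac{|\partial_tv(X_t,t)|}{f(X_t\mid z(t))}.$$
This is a convex combination of the $R_j$, so $R_t>0$ and $R_t\in[a,b]$. Let $\tilde r(y,x,t)\in[a,b]$ be jointly measurable and, for almost every $t$, a version of $E[R_t\mid Y_t=y,X_t=x]$.

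Take a measurable $\varphi\ge0$ and $-\infty\le t_1<t_2\le\infty$. The substitution $x=X_t$ and Tonelli's theorem give
$$E\int_{X_{t_1}}^{X_{t_2}}\varphi(x,g(x,U))\,dx=\int\!\!\int_{t_1}^{t_2}\!\!\int\varphi(x,y)\,\tilde r(y,x,t)\,p(y\mid x,v(x,t))\,|\partial_tv|\,dy\,dt\,dx.\tag{A.1}$$
If $\varphi$ depends only on $x$ and $t_1,t_2$ are finite, the left side is $\int\varphi(x)\{v(x,t_1)-v(x,t_2)\}\,dx$. Since $\varphi$, $t_1$ and $t_2$ are arbitrary, $\int\tilde rp\,dy=1$ for almost every $(x,t)$.

Now take $t_1=-\infty$ and $t_2=\infty$. Define $r(y,x,v(x,t))=\tilde r(y,x,t)$ and
$$\nu_x(B)=\Pr\big(g(x,U)\in B,\ x\notin(X_{-\infty},X_\infty)\big).$$
Changing variables from $t$ to $v$ in (A.1) gives the stated identity for almost every $x$. It holds first for $B$ in a countable generating algebra, and hence for all Borel $B$. Taking $B=\overline{\mathcal Y}$ gives the mass of $\nu_x$. If $d=1$, then $R_t=R_1(z(t),U)$, which proves the last claim. ∎

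### A.2. Proof of Theorem 1

A probability density $k$ with $ap\le k\le bp$ satisfies $\int_Bk\le1-aP(B^c)$. When $b<\infty$ it also satisfies $\int_Bk\le bP(B)$. Thus
$$\int_Bk\le\Psi(P(B)),\tag{A.2}$$
and Lemma 1 gives $G_x\in\mathcal G_x$ for almost every $x$.

Suppose that $x_n\to x$, $\lambda_n\in\mathcal G_{x_n}$ and $\lambda_n\to\lambda$ weakly. Scheffé's lemma and the continuity of $v_\pm$ imply $c_{x_n}(B)\to c_x(B)$. For relatively open $B$, it follows that $\lambda(B)\le\liminf\lambda_n(B)\le c_x(B)$.

Since $\Psi$ is Lipschitz, $c_x(B')-c_x(B)$ is at most a constant times $G^0_x(B'\setminus B)$ whenever $B\subset B'$. Outer regularity of $G_x^0$ then extends the inequality to all Borel sets, so $\lambda\in\mathcal G_x$. This shows that $\mathcal G_x$ is closed. Together with the weak continuity of $x\mapsto G_x$, it proves the theorem. ∎

## Appendix B. Sharpness

### B.1. Notation

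Throughout this appendix, $a<1<b$. Let
$$\mathcal O=\{(x,v)\in\mathbb R\times(0,1):v_-(x)\le v\le v_+(x)\},$$
which is relatively closed. Let $\mathcal W$ be the set of smooth functions $w(y,x,v)$ with compact support in $\mathcal Y\times\mathbb R\times(0,1)$ such that
$$\int w\,dy=0,\qquad p+w>0,\qquad a<1+w/p<b\ \text{ whenever }(x,v)\in\mathcal O.$$
This set contains $0$. It also contains every finite sum $\sum_i\chi_iw_i$ with $w_i\in\mathcal W$ and smooth $\chi_i(x,v)\ge0$ satisfying $\sum_i\chi_i\le1$. For $w\in\mathcal W$, let $G_x^w$ be the law with density $\int_0^1(p+w)\,dv$.

### B.2. Auxiliary Lemmas

The first lemma supplies a smooth periodic motion through the outcome quantiles. The second turns each $w\in\mathcal W$ into a structure. The third shows that the resulting laws are dense in $\mathcal G_x$.

Let $\ell(\theta)=2\operatorname{dist}(\theta,\mathbb Z)$. Let $\sigma(\theta)=1$ if the fractional part of $\theta$ is less than $1/2$, and $\sigma(\theta)=-1$ otherwise. Then $\ell'=2\sigma$ wherever $0<\ell<1$.

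**Lemma 2** [Periodic Motion]. *Let $0<\epsilon<1/2$. There are a random variable $e\in(0,1)$ and a smooth function $T:\mathbb R\times(0,1)\to(0,1)$, of period one in its first argument, with the following properties.*

(a) *If $T(\theta,e)\in(\epsilon,1-\epsilon)$, then $T(\theta,e)=\ell(\theta)$.*

(b) *If $\theta$ is uniform modulo one and independent of $e$, then $T(\theta,e)$ is uniform on $(0,1)$ and independent of $\sigma(\theta)$.*

**Proof.** Choose smooth, even functions $m_0$ and $m_1$ of period one such that

- $m_0=\ell$ and $m_1=0$ where $\epsilon\le\ell\le1-\epsilon$;
- $m_0<\epsilon$ and $m_1<0$ where $\ell<\epsilon$;
- $m_0>1-\epsilon$ and $m_1>0$ where $\ell>1-\epsilon$.

Let $e$ have a smooth density on $\mathbb R$ that is positive exactly on $(0,1)$, and put $M(\theta,e)=m_0(\theta)+e\,m_1(\theta)$. Where $m_1\ne0$ we have $\partial_eM\ne0$, and where $m_1=0$ we have $|\partial_\theta M|=2$. So $M$ has no critical points on $(\mathbb R/\mathbb Z)\times\mathbb R$. Since $(\theta,e)$ has a smooth, compactly supported density there, the distribution function $F_M$ of $M$ is smooth.

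Set $T=F_M\circ M$. It is smooth and uniformly distributed. It is even in $\theta$, and hence independent of $\sigma(\theta)$. For $t\in[\epsilon,1-\epsilon]$ we have $\{M\le t\}=\{\ell\le t\}$, so $F_M(t)=t$. This gives (a).

Finally, where $\ell<\epsilon$, raising $e$ within $(0,1)$ strictly lowers $M$, so $T>0$. In the same way, $T<1$ where $\ell>1-\epsilon$. ∎

**Lemma 3** [Exact Realization]. *For every $w\in\mathcal W$ and $\epsilon>0$, there is an admissible structure with $G_x=G_x^w$ for all $x$ that has properties (ii) and (iii) of Theorem 2.*

**Proof.** Let $k=p+w$, and let $K(y\mid x,v)$ be the corresponding distribution function. Choose a product of compact intervals $S=L\times I\times J\subset\mathcal Y\times\mathbb R\times(0,1)$ whose interior contains the support of $w$. Because $\int w\,dy=0$, the interior of $S$ also contains the support of $P-K$.

Let $J_1\subset(0,1)$ be a compact interval with $J$ in its interior. Choose $\epsilon_1\in(0,1/2)$ so that $\epsilon_1<K<1-\epsilon_1$ on $L\times I\times J_1$, and apply Lemma 2 with $\epsilon_1$. Let $N$ be large and $\delta=1/N$. Below, $v$ stands for $F(x\mid z)$ whenever $z$ is present.

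*Step 1: the outcome equation.* Let $U=(\eta,\theta,e)$ have independent components, with $\eta$ and $\theta$ uniform on $(0,1)$. Define
$$g(x)=g(x,U)=K^{-1}\big(T(\theta+Nx,e)\mid x,\eta\big),\qquad\sigma_x=\sigma(\theta+Nx).$$
The function $g$ is smooth in $x$. For each fixed $x$, Lemma 2(b) shows that
$$(g(x),\eta,\sigma_x)\text{ has density }\tfrac12k(y\mid x,\eta)\text{ on }\mathcal Y\times(0,1)\times\{-1,1\}.\tag{B.1}$$
In particular, $G_x=G_x^w$. Whenever $(g(x),x,\eta)\in L\times I\times J_1$, Lemma 2(a) gives $K(g(x)\mid x,\eta)=\ell(\theta+Nx)$ in a neighbourhood of $x$. At such points,
$$g'(x)=\frac{2N\sigma_x-\partial_xK(g(x)\mid x,\eta)}{k(g(x)\mid x,\eta)}.\tag{B.2}$$

*Step 2: two thresholds.* We construct functions $H_\sigma(y,x,z)$, for $\sigma=\pm1$, that solve
$$\sum_\sigma\int_v^{H_\sigma}k(y\mid x,\eta)\,d\eta=0,\tag{B.3}$$
$$N(H_+-H_-)-\frac12\sum_\sigma\int_v^{H_\sigma}\partial_xK(y\mid x,\eta)\,d\eta=c,\tag{B.4}$$
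where $c=f(x\mid z)\,(P-K)(y\mid x,v)$.

For $(y,x,v)\notin S$ we have $c=0$, and we set $H_\pm=v$. On $S$, Assumption 1(c) gives $|c|\le C$ for some constant $C$. Writing $H_\sigma=v+\delta\alpha_\sigma$, the equations become
$$\sum_\sigma\alpha_\sigma\int_0^1k(y\mid x,v+u\delta\alpha_\sigma)\,du=0,$$
$$\alpha_+-\alpha_--\frac\delta2\sum_\sigma\alpha_\sigma\int_0^1\partial_xK(y\mid x,v+u\delta\alpha_\sigma)\,du=c.$$

Treat $(y,x,v,c)\in S\times[-C,C]$ as a parameter. At $\delta=0$ the solution is $\alpha_\sigma=\sigma c/2$, and the Jacobian determinant in $(\alpha_+,\alpha_-)$ is $-2k\ne0$. By the implicit function theorem and compactness, there is a locally unique solution for all small $\delta$, and it is smooth in $(y,x,v,c,\delta)$. The difference $\alpha_\sigma-\sigma c/2$ and its first derivatives in $(y,x,v,c)$ are uniformly $O(\delta)$.

Uniqueness gives $\alpha_\pm=0$ when $c=0$. Since $c$ vanishes near the boundary of $S$, the functions $H_\pm$ are smooth everywhere. By the chain rule and Assumption 1(c), uniformly over $(y,x,z)$ with $(y,x,v)\in S$,
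$$\begin{aligned}H_\sigma&=v+O(\delta),&\partial_xH_\sigma&=f+O(\delta),\\ \partial_yH_\sigma&=\tfrac12\delta\sigma f\,(p-k)+O(\delta^2),&\partial_jH_\sigma&=\partial_jF\,(1+O(\delta)).\end{aligned}\tag{B.5}$$
Here $p$ and $k$ are evaluated at $(y\mid x,v)$. Take $N$ so large that $H_\pm\in J_1$ whenever $(y,x,v)\in S$.

*Step 3: the treatment equation.* For $\eta\notin J_1$, define $h$ by $F(h(z,U)\mid z)=\eta$, so that $R_j=1$. For $\eta\in J_1$, put
$$D(x,z)=H_{\sigma_x}(g(x),x,z)-\eta.$$
At a jump of $\sigma_x$ we have $\ell(\theta+Nx)\in\{0,1\}$, so $(g(x),x)\notin L\times I$. Near such a point $H_+=H_-=v$. Hence $D$ is smooth. It tends to $-\eta$ as $x\to-\infty$ and to $1-\eta$ as $x\to\infty$.

Consider a zero of $D$. If $(g(x),x,v)\notin S$, then $D=v-\eta$ nearby and $\partial_xD=f>0$. Otherwise $\eta=v+O(\delta)$, and (B.2) and (B.5) give
$$\partial_xD=f+\frac{f\,(p-k)}{k}+O(\delta)=\frac{fp}{k}+O(\delta).$$
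The leading term is bounded away from zero by Assumption 1(c). For large $N$, therefore, $\partial_xD>0$ at every zero. It follows that $D(\cdot,z)$ has exactly one zero, which we call $h(z,U)$. It is smooth in $z$ by the implicit function theorem.

In the first case $R_j=1$. In the second,
$$R_j=\frac{-\partial_jD/\partial_xD}{s_j}=\frac kp+O(\delta).$$
Now $(x,v)\in\mathcal O$, and on the corresponding compact part of $S$ the ratio $k/p$ stays in a compact subset of $(a,b)$. Assumption 2 therefore holds for large $N$. So does property (iii) of Theorem 2, by (B.5).

For every $\eta$ we have
$$1\{x>h(z,U)\}=1\{\eta<H_{\sigma_x}(g(x),x,z)\}.\tag{B.6}$$
For $\eta\notin J_1$, this holds because $H_\sigma$ and $v$ are either equal or both in $J_1$. Equation (B.6) also shows that $h$ is jointly measurable.

*Step 4: the observed distribution.* Fix $z$ and write $h=h(z,U)$. Let $h_0$ solve $F(h_0\mid z)=\eta$. Since $h_0$ depends only on $\eta$, the pair $(h_0,g(h_0))$ has density $f(x\mid z)k(y\mid x,v)$.

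Let $\varphi(x,y)$ be smooth with compact support in $\mathbb R\times\mathcal Y$. By (B.6) and the fundamental theorem of calculus,
$$\varphi(h,g(h))-\varphi(h_0,g(h_0))=-\int\big[1\{\eta<H_{\sigma_x}\}-1\{\eta<v\}\big]\big[\partial_x\varphi+g'(x)\,\partial_y\varphi\big]\,dx,$$
with all terms evaluated at $y=g(x)$. The first bracket vanishes unless $(g(x),x,\eta)\in L\times I\times J_1$. On that set (B.2) applies, and the integrand is bounded. Taking expectations with (B.1), the right side becomes
$$-\iint\frac12\sum_\sigma\int_v^{H_\sigma}\Big[k(y\mid x,\eta)\,\partial_x\varphi+\big(2N\sigma-\partial_xK(y\mid x,\eta)\big)\,\partial_y\varphi\Big]\,d\eta\,dy\,dx.$$
By (B.3) and (B.4), this equals
$$-\iint f\,(P-K)\,\partial_y\varphi\,dy\,dx=\iint\varphi\,f\,(p-k)\,dy\,dx.$$
Adding $E\varphi(h_0,g(h_0))=\iint\varphi fk\,dy\,dx$ yields
$$E\varphi(h,g(h))=\iint\varphi(x,y)\,f(x\mid z)\,p(y\mid x,F(x\mid z))\,dy\,dx.$$
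This holds for every $z$ and every $\varphi$. With $U$ independent of $Z$, the structure generates the observed law. ∎

**Lemma 4** [Density]. *For every $x_0$, each element of $\mathcal G_{x_0}$ is a weak limit of laws $G_{x_0}^w$ with $w\in\mathcal W$.*

**Proof.** The set $\{G^w_{x_0}:w\in\mathcal W\}$ is convex. By the Hahn–Banach separation theorem, it suffices to show that
$$\sup_{w\in\mathcal W}\int\varphi\,dG^w_{x_0}\ge\int\varphi\,d\lambda$$
for every $\lambda\in\mathcal G_{x_0}$ and every bounded continuous $\varphi\ge0$ on $\overline{\mathcal Y}$.

Let $\bar\varphi=\sup\varphi$, and define
$$m(v)=\int_0^{\bar\varphi}\Psi\big(P(\varphi>t\mid x_0,v)\big)\,dt\quad\text{for }v\in\mathcal V_{x_0},\qquad m(v)=\bar\varphi\quad\text{otherwise}.$$
By (3.1),
$$\int\varphi\,d\lambda=\int_0^{\bar\varphi}\lambda(\varphi>t)\,dt\le\int_0^1m(v)\,dv.$$
The function $m$ is bounded, and it is continuous except possibly at $v_\pm(x_0)$.

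*Step 1: one value of $v$.* Fix $v\in\mathcal V_{x_0}$, and suppose first that $b<\infty$. Since $P=P(\cdot\mid x_0,v)$ has no atoms, there are a set $A$ and a number $t_0$ with
$$P(A)=\frac{1-a}{b-a},\qquad\{\varphi>t_0\}\subset A\subset\{\varphi\ge t_0\}.$$
Put $r=a+(b-a)1_A$. Then $rp$ is a probability density. It gives each set $\{\varphi>t\}$ mass $\Psi(P(\varphi>t))$, so $\int\varphi rp=m(v)$.

Approximate $r-1$ in $L^1(P)$ by smooth functions $u_n$ with compact support in $\mathcal Y$ and values in $[a-1,b-1]$. Fix a smooth, compactly supported $\kappa$ with $\int\kappa p=1$. For $0<\epsilon<1$, set
$$w_v=(1-\epsilon)\Big(u_n-\kappa\int u_np\Big)p.$$
Then $\int w_v=0$, and $a<1+w_v/p<b$ for large $n$. By taking $\epsilon$ small and $n$ large, we make $\int\varphi\,(p+w_v)$ arbitrarily close to $m(v)$.

If $b=\infty$, apply this argument with a finite $b'$ and let $b'\to\infty$. The values converge to $m(v)$, because $P(\varphi>t)>0$ for $t<\bar\varphi$. If $v\notin[v_-(x_0),v_+(x_0)]$, the same argument with $(a,b)=(0,\infty)$ gives $w_v$ with $p+w_v>0$ and value arbitrarily close to $\bar\varphi$.

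*Step 2: combining values of $v$.* Fix $\epsilon>0$. Choose a compact set $C\subset(0,1)\setminus\{v_\pm(x_0)\}$ of measure at least $1-\epsilon$. For each $v\in C$, choose $w_v$ with value greater than $m(v)-\epsilon$.

Since $w_v$ has compact support, the strict inequalities of Step 1 continue to hold with $p(\cdot\mid x,v')$ in place of $p(\cdot\mid x_0,v)$, for $(x,v')$ in a neighbourhood of $(x_0,v)$. Shrink the neighbourhood so that the value at $(x_0,v')$ exceeds $m(v')-\epsilon$. If $(x_0,v)\notin\mathcal O$, shrink it further so that it misses $\mathcal O$.

Finitely many of these neighbourhoods cover $\{x_0\}\times C$. Take smooth $\chi_i\ge0$, compactly supported in them, with $\sum_i\chi_i\le1$ everywhere and equality on $\{x_0\}\times C$. Then $w=\sum_i\chi_iw_{v_i}$ belongs to $\mathcal W$, and
$$\int\varphi\,dG_{x_0}^w\ge\int_C(m(v)-\epsilon)\,dv\ge\int_0^1m(v)\,dv-\epsilon(1+\bar\varphi).$$
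Since $\epsilon$ is arbitrary, the lemma follows. ∎

### B.3. Proof of Theorem 2

For each $x_0\in I_0$, Lemma 4 gives $w\in\mathcal W$ with $d_{BL}(G^w_x,G_x^*)<\epsilon/2$ at $x=x_0$. By weak continuity, the inequality holds in a neighbourhood of $x_0$. Take a finite subcover of $I_0$, with associated functions $w_i$. Take smooth $\chi_i(x)\ge0$ subordinate to this cover, with $\sum_i\chi_i\le1$ everywhere and equality on $I_0$.

Then $w=\sum_i\chi_iw_i$ belongs to $\mathcal W$, and $G_x^w=\sum_i\chi_i(x)G_x^{w_i}$ on $I_0$. Convexity of $d_{BL}$ gives $d_{BL}(G_x^w,G_x^*)\le\epsilon/2$ on $I_0$. Lemma 3 supplies the structure. ∎

### B.4. Proof of Theorem 3

Theorem 1, applied to $\{Y\le y\}$ and its complement, gives $G_L\le G\le G_U$. The two bounds differ because $\psi<\Psi$ on $(0,1)$.

Suppose first that $b<\infty$. Both $\Psi(P(\cdot\mid x,v))$ and $\psi(P(\cdot\mid x,v))$ are distribution functions with densities between $ap$ and $bp$. Integrate the first over $\mathcal V_x$, and place the remaining mass $1-|\mathcal V_x|$ at a fixed point of $\mathcal Y$ below $y$. The resulting law is weakly continuous in $x$, and it belongs to $\mathcal G_x$ by (A.2). Its distribution function is continuous at $y$, with value $G_U(y,x)$. Theorem 2 then shows that $G_U$ is sharp. The argument for $G_L$ is symmetric. For $b=\infty$, let a finite $b'$ increase to infinity. This proves (i).

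Now suppose that large support holds and $b<\infty$. Then $G_L(\cdot,x)$ and $G_U(\cdot,x)$ are themselves continuous selections from $\mathcal G_x$. They are strictly increasing in $y$ wherever their values lie in $(0,1)$. The quantiles of the approximating laws in Theorem 2 therefore converge, which proves (ii).

The means of $G_U(\cdot,x)$ and $G_L(\cdot,x)$ are $\mu_L(x)$ and $\mu_U(x)$, so these bound the ASF. By Theorem 1, every admissible law satisfies $G_x\le bG_x^0$. These laws are thus uniformly integrable, and weak convergence implies convergence of means. This proves sharpness for the ASF.

For differences, apply Theorem 2 to $\chi G_L+(1-\chi)G_U$. Here $\chi$ is a continuous function of the treatment with values in $[0,1]$, equal to $0$ at one of $x,x'$ and to $1$ at the other. ∎

### B.5. Proof of Theorem 4

Here $\Psi\equiv1$, so $\mathcal G_x$ contains every law on $\overline{\mathcal Y}$. Part (i) follows from Theorem 2.

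For (ii), choose nonzero smooth functions $\chi\ge0$ on $(0,1)$ and $\kappa\ge0$ on $\mathbb R$, both with compact support. Scale them so that $\chi(v)\kappa(y)<p(y\mid x,v)$ whenever $x$ is in the support of $\Delta$. Put $m=\int\chi\int\kappa$ and
$$w(y,x,v)=\chi(v)\big[\kappa\big(y-\Delta(x)/m\big)-\kappa(y)\big].$$
Then $w\in\mathcal W$ and $\iint y\,w\,dy\,dv=\Delta(x)$. The result follows from Lemma 3. ∎
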